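\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\ZBH}{Z_{\mathrm{BH}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Coeff}{Coeff}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

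\begin{document}

\title[$\cW_N$-characters and higher spin black holes]{On the high temperature expansion of $\cW_N$-characters and higher spin black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the behavior as $\tau\to0$ of the characters of the unitary $\cW_N$ minimal models, to every order in a chemical potential for the current of spin three. We then prove that the 't~Hooft limit of the answer is the partition function of the $\mathrm{hs}[\lambda]$ black hole, as predicted by Kraus and Perlmutter. For general $\lambda$ this had been checked through the sixth order. We also give a closed formula for the coefficients of that partition function. In the last section we extend the comparison to chemical potentials for currents of arbitrary spin.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

In \cite{KP}, P. Kraus and E. Perlmutter associated a partition function $\ZBH(\tau,\alpha)$ to a charged black hole in three-dimensional gravity with gauge algebra $\mathrm{hs}[\lambda]$, extending the $\mathfrak{sl}_3$ construction of \cite{GK}. Here $\tau\in\mathbb H$, and the chemical potential $\alpha$ is a formal variable. The function is defined by an infinite system of \emph{holonomy equations} (recalled in Section 2), and it has the shape
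\begin{equation}\label{BH}
\log \ZBH(\tau,\alpha)=\frac{\pi i c}{12\tau}\sum_{n\ge0}b_n(\lambda)\frac{\alpha^{2n}}{\tau^{4n}} ,
\end{equation}
where $c$ is the central charge. They computed $b_n$ for $n\le4$. The first values are
\begin{equation}\label{first}
b_0=1,\quad b_1=-\frac43,\quad b_2=\frac{400}{27}\,\frac{\lambda^2-7}{\lambda^2-4},\quad
b_3=-\frac{1600}{27}\,\frac{5\lambda^4-85\lambda^2+377}{(\lambda^2-4)^2}.
\end{equation}

The duality of Gaberdiel and Gopakumar \cite{GG1} suggests that the same series arises from vertex algebras. For integers $N\ge3$ and $k\ge1$, let $V_{N,k}$ be the unitary $\cW_N$ minimal model, that is, the commutant of $L_{k+1}(\mathfrak{sl}_N)$ in $L_k(\mathfrak{sl}_N)\otimes L_1(\mathfrak{sl}_N)$. Its central charge is
\[
c=c_{N,k}:=(N-1)\left(1-\frac{N(N+1)}{(N+k)(N+k+1)}\right).
\]
It contains a primary vector $W$ of weight three with $W_{(5)}W=\frac{10c}{3}\vac$, unique up to sign (see \cite{BBSS}; the normalization is that of \cite{GHJ}). For an irreducible $V_{N,k}$-module $M$, put
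\[
Z_M(\tau,\alpha):=\tr_M e^{2\pi i\alpha W_0}q^{L(0)-\frac c{24}}\qquad\left(q:=e^{2\pi i\tau}\right),
\]
where $W_0$ is the zero mode of $W$. We regard this as a formal power series in $\alpha$. The chiral form of the prediction made in \cite[Section 1]{KP} reads as follows.

\begin{conjecture}[Kraus--Perlmutter]\label{conj}
If $N,k\to\infty$ and $\frac N{N+k}\to\lambda$, then
\[
\lim_{\tau=iy\to0}\ \frac{12\tau}{\pi ic}\log Z_M\left(\tau,\ep\tau^2\right)\ \longrightarrow\ \sum_{n\ge0}b_n(\lambda)\ep^{2n},
\]
where both limits are taken coefficientwise in $\ep$.
\end{conjecture}

The constant term is Cardy's formula. Kraus and Perlmutter tested the prediction against free fields at $\lambda=0$ and $\lambda=1$. They asked for a comparison for general $\lambda$, ideally to all orders, and for the inclusion of further chemical potentials. Gaberdiel, Hartman, and Jin \cite{GHJ} recovered the coefficients \eqref{first} from torus correlation functions. They noted that the next one would be very difficult to reach by their method, and asked how the holonomy equations emerge from conformal field theory. Beccaria and Macorini \cite{BM} extended the gravity computation to the order $\alpha^{18}$ and gave all-order expansions for $\lambda\in\{0,1,\infty\}$. Long \cite{Lo} found the finite $c$ corrections at the order $\alpha^4$.

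The difficulty is that $Z_M$ has no simple modular transformation law. Dijkgraaf \cite{D} found that such laws are governed by second order poles of operator products; see \cite{AK,GLT} for mathematical treatments. For $\cW_3$, a law was conjectured in \cite{DKSSW}, where it is noted that it leads to the entropy of the $\mathfrak{sl}_3$ black hole at large $c$. A law for general currents was derived in \cite{ASSW}, starting from an exponential ansatz for the transformed trace. To our knowledge, Conjecture \ref{conj} for general $\lambda$ has remained open beyond the order $\alpha^6$.

Our first result proves the conjecture for all $\lambda\in[0,1]$, with a rate of convergence.

\begin{theorem}\label{main}
There are numbers $a_n(N,k)$, independent of $M$, and $\delta=\delta(N,k)>0$ such that for every $n\ge1$ we have, as $\tau=iy\to0$,
\[
\Coeff_{\alpha^n}\log Z_M(\tau,\alpha)=\frac{\pi ic}{12\tau^{2n+1}}\,a_n(N,k)+O_{n,N,k}\left(e^{-\delta/y}\right).
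\]
These numbers vanish for odd $n$. Uniformly in $N\ge3$ and $k\ge1$, they satisfy
\[
a_{2n}(N,k)=b_n\left(\frac N{N+k}\right)+O_n\left(\frac1N+\frac1k\right).
\]
\end{theorem}

Our second result evaluates the limit. Define polynomials $\mu_j(\lambda)\in\Q[\lambda^2]$ and a power series $h_\lambda$ by
\[
\sum_{j\ge0}\mu_j(\lambda)\frac{z^j}{j!}:=\frac{\sinh(\lambda z/2)}{\lambda\sinh(z/2)},\qquad
h_\lambda(X):=\sum_{j\ge0}\binom{1/2}{2j}\mu_{2j}(\lambda)X^{2j}.
\]

\begin{theorem}\label{closed}
For every $n\ge0$, we have
\[
b_n(\lambda)=\frac{48}{(2n+1)(4n+1)(1-\lambda^2)}\left(\frac{320}{4-\lambda^2}\right)^n\Coeff_{X^{2n+2}}h_\lambda(X)^{4n+2}.
\]
\end{theorem}

\begin{corollary}\label{diverge}
Let $\lambda\in\C$ with $\lambda^2\notin\{1,4\}$. The series \eqref{BH} has a positive radius of convergence if and only if $\lambda$ is a non-zero integer.
\end{corollary}

The proof of Theorem \ref{main} also answers the question from \cite{GHJ}. The modular inversion of $Z_M$ is described by a quadratic recursion in the vertex algebra. For fixed $N$ and large $c$, this recursion becomes a Hamilton--Jacobi equation on the Cartan subalgebra of $\mathfrak{sl}_N$, and the holonomy equations describe its characteristics. We pass from integral $\lambda$ to the 't~Hooft limit by means of Linshaw's universal $\cW_\infty$-algebra \cite{Li}. The extension to arbitrarily many chemical potentials is Theorem \ref{higher}.

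\section{The Taylor expansion of $\log\ZBH$}

In this section we solve the holonomy equations. We allow several chemical potentials from the start, since they are needed in Section 5.

\subsection{The holonomy equations}
Let $\lambda$ be an indeterminate and $\nu:=\sqrt{20/(\lambda^2-4)}$. Choose a basis $e_1,e_0,e_{-1}$ of $\mathfrak{sl}_2$ with $[e_m,e_n]=(m-n)e_{m+n}$. Consider the quotient of $U(\mathfrak{sl}_2)$ by the relation
\[
e_0^2-\tfrac12(e_1e_{-1}+e_{-1}e_1)=\tfrac14\left(\lambda^2-1\right).
\]
It carries a trace $\Tr$ with $\Tr 1=1$, whose kernel is the Lie algebra $\mathrm{hs}[\lambda]$. At a positive integer $\lambda=N$, this is the normalized trace in the $N$-dimensional irreducible representation. Hence $\Tr e_0^j=\mu_j(\lambda)$, and $\Tr(e_1^je_{-1}^j)$ is a non-zero polynomial in $\lambda$.

Fix $r\ge3$, let $\alpha_3,\dots,\alpha_r$ be formal variables, and put $\alpha_2:=\tau$. The black hole is described by an element
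\[
a=e_1+\sum_{s\ge2}Q_s\,e_{-1}^{s-1},
\]
where the unknown charges $Q_s$ are power series in $\alpha_3,\dots,\alpha_r$. The holonomy equations are
\begin{equation}\label{hol}
\Tr\left[\left(\sum_{s=2}^r(-\nu)^{s-2}\alpha_s\left(a^{s-1}-\Tr a^{s-1}\right)\right)^n\right]=i^n\mu_n(\lambda)\qquad(n\ge2).
\end{equation}
The partition function is defined, up to a constant factor, by
\begin{equation}\label{law}
\frac{\partial\log\ZBH}{\partial\alpha_s}=\frac{2\pi ic}{\lambda^2-1}\,\frac{(-\nu)^{s-2}}{s}\Tr a^s\qquad(2\le s\le r).
\end{equation}
For $r=3$ and $\alpha_3=\alpha$, these are equations (3.27), (3.28), and (3.32) of \cite{KP}, where the Chern--Simons level is $c/6$. For $r>3$ we use the connection (2.18) of \cite{KP}, with a convenient normalization of the potentials.

Let $E$ be the linear functional on polynomials in a variable $\rho$ given by $E(\rho^j):=\mu_j(\lambda)$. For $\lambda=N$, it is the average over the points
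\[
\rho_j:=\frac{N+1}2-j\qquad(1\le j\le N).
\]
Write $\bx:=(x_3,\dots,x_r)$. Iteration gives a unique $u\in\Q[\lambda^2,\rho][[\bx]]$ with
\begin{equation}\label{ueq}
u-\sum_{s=3}^rx_s\left(u^{s-1}-E\left(u^{s-1}\right)\right)=\rho .
\end{equation}
Note that $E(u)=0$. We define
\begin{equation}\label{fdef}
f_\lambda(\bx):=\frac{24}{\lambda^2-1}\,E\left(\rho u-\frac{u^2}2+\sum_{s=3}^r\frac{x_su^s}{s}\right).
\end{equation}
For $\lambda^2=1$, the functional $E$ is evaluation at $\rho=0$, and $u$ vanishes there. Thus $f_\lambda\in\Q[\lambda^2][[\bx]]$. Changing the signs of $\rho$ and $u$ shows that
\begin{equation}\label{parity}
f_\lambda\text{ is invariant under }x_s\mapsto(-1)^sx_s\quad(3\le s\le r).
\end{equation}

The solvability of \eqref{hol} and \eqref{law} was observed in \cite{KP} to the order computed there. For $\mathfrak{sl}_N$, variational explanations can be found in \cite{BCT,dBJ}. We need the following statement.

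\begin{proposition}\label{solve}
The equations \eqref{hol} have a unique solution. For this solution, \eqref{law} holds with
\[
\log\ZBH=\frac{\pi ic}{12\tau}f_\lambda(\bx),\qquad x_s:=\frac{(i\nu)^{s-2}\alpha_s}{(-\tau)^{s-1}}.
\]
\end{proposition}

\begin{proof}
The trace vanishes on elements of non-zero $\operatorname{ad}e_0$-weight. Hence $\Tr a=0$, and for $n\ge2$ the trace $\Tr a^n$ equals $n\Tr(e_1^{n-1}e_{-1}^{n-1})Q_n$ plus a polynomial in the $Q_s$ with $s<n$. We may therefore take the moments $m_n:=\Tr\hat a^n$ of $\hat a:=-i\tau a$ as the unknowns. Then \eqref{hol} becomes
\[
\Tr\left[\left(\hat a-\sum_{s=3}^rx_s\left(\hat a^{s-1}-m_{s-1}\right)\right)^n\right]=\mu_n(\lambda).
\]
This expresses $m_n-\mu_n(\lambda)$ as a polynomial in $\bx$ and the $m_j$ which vanishes at $\bx=0$. By induction on the degree in $\bx$, the system has exactly one solution. By \eqref{ueq}, that solution is $m_n=E(u^n)$.

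The series $\rho-u+\sum_sx_su^{s-1}$ does not depend on $\rho$, and $E(\partial u/\partial x_s)=0$. Differentiating \eqref{fdef} thus gives the first of the identities
\begin{equation}\label{fder}
\frac{\partial f_\lambda}{\partial x_s}=\frac{24}{\lambda^2-1}\,\frac{m_s}s,\qquad
f_\lambda+\sum_{s=3}^r(s-1)x_s\frac{\partial f_\lambda}{\partial x_s}=\frac{12m_2}{\lambda^2-1}.
\end{equation}
The second follows from the first and from $E(\rho u)=m_2-\sum_sx_sm_s$. Since $\Tr a^s=(i/\tau)^sm_s$, the two identities are \eqref{law} for $s\ge3$ and for $s=2$, respectively.
\end{proof}

\subsection{Spin three: a closed formula}
Now let $r=3$ and $x:=x_3$, so that $x^2=\frac{20}{4-\lambda^2}\frac{\alpha^2}{\tau^4}$.

\begin{proof}[Proof of Theorem \ref{closed}]
Equation \eqref{ueq} can be written as $(1-2xu)^2=1+4x^2m_2-4x\rho$. With $X:=4x/(1+4x^2m_2)$, we get
\[
1-2xu=\sqrt{1+4x^2m_2}\,\sqrt{1-X\rho}.
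\]
Applying $E$ yields $1=\sqrt{1+4x^2m_2}\,h_\lambda(X)$. Therefore
\begin{equation}\label{inv}
4x=\frac X{h_\lambda(X)^2},\qquad \frac1X=\frac1{4x}+xm_2 .
\end{equation}
Lagrange inversion, applied to the function $1/X$, now gives
\[
\Coeff_{x^{2n}}m_2=-\frac{4^{2n+1}}{2n+1}\Coeff_{X^{2n+2}}h_\lambda(X)^{4n+2}.
\]
On the other hand, Proposition \ref{solve} and \eqref{fder} show that
\begin{equation}\label{bm}
b_n(\lambda)=\left(\frac{20}{4-\lambda^2}\right)^n\frac{12}{(4n+1)(\lambda^2-1)}\Coeff_{x^{2n}}m_2 .
\end{equation}
Combining the two formulas gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{diverge}]
By \eqref{bm}, the series \eqref{BH} converges near $0$ exactly when $m_2$ does. By \eqref{inv} and the inverse function theorem, this happens exactly when $h_\lambda$ does. Since $\big|\binom{1/2}{2j}\big|\asymp j^{-3/2}$, an equivalent condition is that $\sum_j\mu_j(\lambda)z^j/j!$ be entire of exponential type. If $\lambda$ is a non-zero integer, then this function is a finite sum of exponentials. Otherwise it has a pole at $z=2\pi i$.
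\end{proof}

\begin{example}($\lambda=0$)
We have
\[
h_0(X)=1+\frac{X^2}{96}-\frac{7X^4}{6144}+\frac{31X^6}{65536}+\cdots .
\]
Theorem \ref{closed} gives $b_1(0)=-\frac43$ and $b_2(0)=\frac{700}{27}$, in agreement with \eqref{first}. In this case \eqref{inv} is the inversion by which Chen, M\"oller, and Zagier \cite{CMZ} express the volumes of the principal strata of abelian differentials.
\end{example}

\section{Traces of zero modes}

Here we derive the modular inversion formula for deformed characters. It is a version of the laws in \cite{D,GLT,DKSSW,ASSW}, and we claim no priority for its form. We include a direct proof, since we need it for arbitrary vectors and without any ansatz.

\subsection{Notation}
Let $V=\bigoplus_{n\ge0}V_n$ be a vertex operator algebra with $V_0=\C\vac$ and conformal vector $\omega$. We write $Y(a,z)=\sum_na_{(n)}z^{-n-1}$ and $\partial:=L(-1)$. By \cite[Section 4.2]{Zh}, there is an operator $R=\exp(\sum_{m\ge1}r_mL(m))$, with universal rational coefficients and $r_1=\frac12$, such that
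\[
RY(a,z)R^{-1}=Y\left(e^{zL(0)}Ra,e^z-1\right).
\]
On a $V$-module $M$ we use the modes on the cylinder,
\[
Y\left(e^{zL(0)}Rv,e^z\right)=:\sum_{m\in\Z}o_m(v)e^{-mz},\qquad o(v):=o_0(v).
\]
The operator $o_m(v)$ lowers weights by $m$. We have $o(\omega)=L(0)-\frac c{24}$ and $o(\partial v)=0$. If $v$ is primary, then $Rv=v$ and $o(v)$ is the usual zero mode. The following two identities are special cases of the Borcherds identity, written in the variable $z$:
\begin{align}
[o_m(a),o_n(b)]&=o_{m+n}\left(\Res_ze^{mz}Y(a,z)b\right),\label{comm}\\
o\left(\Res_z\frac{e^z}{e^z-1}Y(a,z)b\right)&=o(a)o(b)+\sum_{m\ge1}\big(o_{-m}(a)o_m(b)+o_{-m}(b)o_m(a)\big).\label{star}
\end{align}
We define $\langle v\rangle\in\C$ by $o(v)\vac=\langle v\rangle\vac$. Equivalently, $\langle v\rangle\vac$ is the component of $Rv$ in $V_0$. Homomorphisms which preserve $\omega$ also preserve $\langle\,\cdot\,\rangle$.

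For the rest of this section, $V$ is simple, self-dual, rational, and $C_2$-cofinite, and $M,M'$ denote irreducible modules. For $A\in\ep V[[\ep]]$ and $b\in V[[\ep]]$, put
\[
T_M(\tau;A,b):=\tr_Mo(b)\,e^{o(A)}q^{L(0)-\frac c{24}},\qquad T_M(\tau;A):=T_M(\tau;A,\vac).
\]
Zhu's theorem \cite{Zh,DLM} says that for $b\in V$ the series $T_M(\tau;0,b)$ converges on $\mathbb H$, and that
\begin{equation}\label{zhu}
T_M\left(-\tfrac1\tau;0,\tau^{-L(0)}b\right)=\sum_{M'}S_{M,M'}\,T_{M'}(\tau;0,b)
\end{equation}
for a constant matrix $S$. Moreover $S_{M,V}\ne0$ for every $M$, by \cite{H}.

\subsection{A differential equation}
A prime on a power series denotes its derivative in $\ep$. For $g\in z^{-1}\C[[z,\zeta]]$ we set
\[
K(g,A):=\Res_zY\left(g\left(z,A_{(0)}\right)A',z\right).
\]
This is a well-defined operator on $V[[\ep]]$. Indeed, for a given vector and a given power of $\ep$, only finitely many coefficients of $g$ contribute. The kernel that we need is
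\[
\psi(z,\zeta;\tau):=\frac12\coth\frac z2+\frac1\zeta-\frac12\coth\frac\zeta2-2\sum_{m,n\ge1}q^{mn}\sinh(mz-n\zeta).
\]
The next lemma is a generating function form of Zhu's recursion with zero modes (compare \cite[(2.27)]{GHJ}).

\begin{lemma}\label{ode}
For $A\in\ep V[[\ep]]$ and $b\in V[[\ep]]$, every $\ep$-coefficient of $T_M(\tau;A,b)$ converges on $\mathbb H$, and
\[
T_M(\tau;A,b)'=T_M\left(\tau;A,\,K(\psi,A)b+b'\right).
\]
\end{lemma}

\begin{proof}
We may assume that $b\in V$, and we first work with formal series in $q$. Put $D:=A_{(0)}$ and $G:=e^{o(A)}q^{L(0)-c/24}$, and abbreviate $\{g\}:=T_M(\tau;A,K(g,A)b)$.

By \eqref{comm}, we have $[o(A),o_m(v)]=o_m(Dv)$. Hence $o_m(v)G=G\,o_m(q^me^{-D}v)$, and the cyclicity of the trace gives
\begin{equation}\label{cyc}
\tr_Mo_{-m}(b)o_m(v)G=\tr_Mo_m\left(q^me^{-D}v\right)o_{-m}(b)G\qquad(m\in\Z).
\end{equation}
Together with \eqref{comm}, this yields
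\begin{equation}\label{cyc2}
\tr_Mo_m\left(\left(1-q^me^{-D}\right)v\right)o_{-m}(b)G=T_M\left(\tau;A,\Res_ze^{mz}Y(v,z)b\right).
\end{equation}

Let $m\ge1$. We apply \eqref{cyc2} with $-m$ in place of $m$ and $v=-\sum_{n\ge1}q^{mn}e^{nD}A'$, and obtain
\[
\tr_Mo_{-m}(A')o_m(b)G=-\sum_{n\ge1}q^{mn}\left\{e^{-mz+n\zeta}\right\}.
\]
Next we apply it with $m$ and $v=\sum_{n\ge1}q^{mn}e^{-nD}A'$. In view of \eqref{cyc}, we get
\[
\tr_Mo_{-m}(b)o_m(A')G=\sum_{n\ge1}q^{mn}\left\{e^{mz-n\zeta}\right\}.
\]
Inserting both formulas into \eqref{star} gives
\[
\tr_Mo(A')o(b)G=\left\{\frac{e^z}{e^z-1}-2\sum_{m,n\ge1}q^{mn}\sinh(mz-n\zeta)\right\}.
\]
Finally, let $\beta(\zeta):=\frac1\zeta-\frac1{1-e^{-\zeta}}\in\Q[[\zeta]]$. The case $m=0$ and $v=\beta(D)A'$ of \eqref{cyc2} reads
\[
\tr_Mo\left(\frac{1-e^{-D}}DA'-A'\right)o(b)G=\{\beta(\zeta)\}.
\]
We add the last two equations. The right-hand sides sum to $\{\psi\}$. The formula for the derivative of an exponential gives $G'=G\,o\big(\frac{1-e^{-D}}DA'\big)$, so the left-hand sides sum to $T_M(\tau;A,b)'$.

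This proves the identity. It shows inductively that each $\ep$-coefficient of $T_M(\tau;A,b)$ is a finite sum of series $T_M(\tau;0,v)$ multiplied by polynomials in the Laurent coefficients of $\psi$. All of these converge on $\mathbb H$.
\end{proof}

\subsection{Modular inversion}
For $w\in V$, define vectors $w_n\in V$ by
\begin{equation}\label{rec}
w_1:=w,\qquad w_n:=\frac1{n(n-1)}\sum_{j=1}^{n-1}j\,(w_{n-j})_{(1)}w_j\quad(n\ge2).
\end{equation}
Thus $w_n$ is a homogeneous polynomial function of degree $n$ in $w$.

\begin{theorem}\label{modular}
For every $w\in V$, we have
\[
T_M\left(-\frac1\tau;\ \ep\,\tau^{-L(0)}w\right)=\sum_{M'}S_{M,M'}\,T_{M'}\left(\tau;\ \sum_{n\ge1}\frac{\ep^nw_n}{(2\pi i\tau)^{n-1}}\right).
\]
\end{theorem}

\begin{proof}
Fix $\tau$ and put $t:=\frac1{2\pi i\tau}$ and $\Lambda:=\tau^{-L(0)}$. We insert a vector $b$ on both sides and show that the two resulting functionals satisfy the same differential equation in $\ep$.

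We begin with the left-hand side. We have $\psi(z,\zeta;\tau)=\frac1\zeta+\mathcal F_\tau(z,-\zeta)$, where $\mathcal F_\tau$ is Kronecker's function. By \cite[Section 3]{Za},
\[
\mathcal F_{-1/\tau}\left(\frac z\tau,\frac\zeta\tau\right)=\tau e^{tz\zeta}\mathcal F_\tau(z,\zeta).
\]
If we set
\[
\psi_\theta(z,\zeta):=\frac1\zeta+e^{-\theta z\zeta}\left(\psi(z,\zeta;\tau)-\frac1\zeta\right)\in\frac1z+\C[\theta][[z,\zeta]],
\]
then it follows that
\begin{equation}\label{psimod}
\frac1\tau\,\psi\left(\frac z\tau,\frac\zeta\tau;-\frac1\tau\right)=\psi_t(z,\zeta),\qquad
\frac{\partial\psi_\theta}{\partial\theta}=z-z\zeta\psi_\theta .
\end{equation}
We also have $\Lambda Y(a,z)\Lambda^{-1}=Y(\Lambda a,z/\tau)$, and hence $(\Lambda w)_{(0)}=\tau^{-1}\Lambda w_{(0)}\Lambda^{-1}$. Replacing $z$ by $z/\tau$ in the residue therefore gives
\[
K\left(\psi\left(\,\cdot\,,\cdot\,;-\tfrac1\tau\right),\ep\Lambda w\right)\Lambda=\Lambda\,K(\psi_t,\ep w).
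\]
By Lemma \ref{ode}, the functional $\ell(b):=T_M(-\frac1\tau;\ep\Lambda w,\Lambda b)$ thus satisfies
\begin{equation}\label{elleq}
\ell(b)'=\ell\left(K(\psi_t,\ep w)b\right)\qquad(b\in V).
\end{equation}

We turn to the right-hand side. A dot denotes the derivative in $\theta$. Let
\[
A=A(\theta):=\sum_{n\ge1}\theta^{n-1}\ep^nw_n,\qquad B:=A_{(1)},\qquad D:=A_{(0)}.
\]
The recursion \eqref{rec} says that $\dot A'=BA'$. By skew-symmetry, $a_{(1)}b\equiv b_{(1)}a$ modulo $\partial V$. Integrating in $\ep$ then gives $\dot A\equiv\frac12A_{(1)}A$ modulo $\partial V$, so that $\dot D=\frac12(A_{(1)}A)_{(0)}$. The commutator formula gives both
\[
[B,D]=\left(A_{(0)}A\right)_{(1)}+\left(A_{(1)}A\right)_{(0)}\quad\text{and}\quad[D,B]=\left(A_{(0)}A\right)_{(1)}.
\]
Hence $\dot D=[B,D]$, and by induction on $j$ the $\theta$-derivative of $D^jA'$ is $BD^jA'$.

Put $\mathcal K(\theta):=K(\psi_{t-\theta},A(\theta))$. Using \eqref{psimod} and $[B,Y(v,z)]=Y((B+zD)v,z)$, we obtain
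\begin{align*}
\dot{\mathcal K}&=\Res_zY\big((B+zD)\,\psi_{t-\theta}(z,D)A',z\big)-\Res_zz\,Y(A',z)\\
&=[B,\mathcal K]-B'.
\end{align*}
Let $P\in\operatorname{End}(V)[\theta][[\ep]]$ be the solution of $\dot P=BP$ with $P(0)=1$. It exists and is unique because $B$ is divisible by $\ep$. The operator $\Xi:=\mathcal KP+P'$ satisfies
\[
\dot\Xi=\left([B,\mathcal K]-B'\right)P+\mathcal KBP+B'P+BP'=B\,\Xi,\qquad\Xi(0)=\mathcal K(0).
\]
Therefore $\Xi(\theta)=P(\theta)\mathcal K(0)$. At $\theta=t$ this says that
\[
K(\psi,A(t))P(t)+P'(t)=P(t)K(\psi_t,\ep w).
\]
By Lemma \ref{ode}, the functional $\tilde\ell(b):=\sum_{M'}S_{M,M'}T_{M'}(\tau;A(t),P(t)b)$ thus satisfies \eqref{elleq} as well.

At $\ep=0$, the functionals $\ell$ and $\tilde\ell$ agree by \eqref{zhu}. Equation \eqref{elleq} determines the higher coefficients recursively, so $\ell=\tilde\ell$. Since $B\vac=0$, we have $P(t)\vac=\vac$, and the choice $b=\vac$ gives the theorem.
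\end{proof}

\begin{example}
For $w=\omega$ we have $w_n=\omega$ for all $n$, and Theorem \ref{modular} is the inversion formula for characters at a shifted point. If $w$ is a primary vector of weight one, then $w_2=\frac12w_{(1)}w\in\C\vac$ and $w_n=0$ for $n\ge3$. We recover the transformation law of a Jacobi form.
\end{example}

\section{Asymptotics}

We now take the limits in Conjecture \ref{conj}. Whenever $c\ne0$, we set
\[
F_n(w):=-\frac{24}c\langle w_n\rangle\qquad(n\ge1),
\]
with $w_n$ as in \eqref{rec}. This definition does not require the vertex algebra to be rational.

\subsection{Asymptotics as $\tau\to0$}

\begin{theorem}\label{cardy}
Let $V$ be as in Theorem \ref{modular}, with $c\neq0$. Assume that every irreducible module other than $V$ has positive lowest weight. Then there is $\delta>0$ such that for every $w\in V$ and $n\ge1$ we have, as $\tau=iy\to0$,
\[
\Coeff_{\ep^n}\log T_M\left(\tau;\,2\pi i\ep(-\tau)^{L(0)-1}w\right)=\frac{\pi ic}{12\tau}F_n(w)+O\left(e^{-\delta/y}\right).
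\]
\end{theorem}

\begin{proof}
In Theorem \ref{modular} we replace $\tau$ by $-1/\tau$ and then $\ep$ by $-2\pi i\ep/\tau$. This gives
\[
T_M\left(\tau;\,2\pi i\ep(-\tau)^{L(0)-1}w\right)=\sum_{M'}S_{M,M'}\,T_{M'}\left(-\frac1\tau;\ -\frac{2\pi i}\tau\sum_{n\ge1}\ep^nw_n\right).
\]
By Lemma \ref{ode}, each $\ep$-coefficient on the right is a polynomial in $1/\tau$ whose coefficients are convergent series in $e^{-2\pi/y}$. The only vector of weight zero in $\bigoplus M'$, up to scalars, is $\vac\in V$, and $o(w_n)$ acts on it by $\langle w_n\rangle$. Hence, coefficientwise in $\ep$, the right-hand side equals
\begin{equation}\label{vacuum}
e^{\frac{\pi ic}{12\tau}}\left(S_{M,V}\exp\left(\frac{\pi ic}{12\tau}\sum_{n\ge1}F_n(w)\ep^n\right)+O\left(e^{-2\delta/y}\right)\right).
\end{equation}
Here $\delta/\pi$ may be any positive number less than the smallest positive weight in $\bigoplus M'$. The coefficient of $\ep^n$ in the logarithm of a series $\sum_jt_j\ep^j$ is a polynomial in $t_1/t_0,\dots,t_n/t_0$. Since $S_{M,V}\ne0$ and these ratios grow at most polynomially in $1/y$, the claim follows.
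\end{proof}

\subsection{Asymptotics as $c\to\infty$}
Fix $N\ge3$. Let $\cH$ be the Heisenberg vertex algebra over $\C[\hbar]$ generated by fields $\varphi_1,\dots,\varphi_N$ with
\[
\sum_{j=1}^N\varphi_j=0,\qquad\varphi_j(z_1)\varphi_l(z_2)\sim\frac{\hbar\left(\delta_{j,l}-\frac1N\right)}{(z_1-z_2)^2}.
\]
Define $U_s\in\cH$ by the Miura transformation
\[
{:}(\partial+\varphi_1)\cdots(\partial+\varphi_N){:}\ =\ \sum_{s=0}^NU_s\,\partial^{N-s}.
\]
By \cite{FL,AM}, at $\hbar=p/(p-1)^2$ with $p\in\C\setminus\{0,1\}$, the vectors $U_2,\dots,U_N$ freely generate the universal principal $\cW$-algebra of $\mathfrak{sl}_N$ at level $p-N$. We denote this algebra by $\cW_N(\hbar)$. Its conformal vector and central charge are
\[
\omega=-\frac{U_2}\hbar=\frac1\hbar\sum_{j=1}^N\left(\frac12{:}\varphi_j^2{:}+\rho_j\partial\varphi_j\right),\qquad c=(N-1)\left(1-\frac{N(N+1)}\hbar\right).
\]
The Virasoro modes satisfy
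\begin{equation}\label{vir}
\left[L(m),(\varphi_j)_{(n)}\right]=-n(\varphi_j)_{(m+n)}-m(m+1)\rho_j\delta_{m+n,0}.
\end{equation}
In particular, $L(m)$ preserves $\cH$ for $m\ge-1$, and so does $R$.

We extend scalars to the ring $\cO$ of germs of holomorphic functions at $\hbar=0$, keeping the notation $\cH$. Let $\mathfrak h\subset\C^N$ be the hyperplane where the coordinates sum to zero. We equip it with the standard bilinear form and write $|\xi|^2:=\xi\cdot\xi$. Gradients are taken in $\mathfrak h$. The vector $\brho:=(\rho_1,\dots,\rho_N)\in\mathfrak h$ satisfies $|\brho|^2=\frac1{12}N(N^2-1)$. Let
\[
\sigma:\cH\longrightarrow\C[\mathfrak h]
\]
be the map which, in a normally ordered polynomial, sets $\hbar$ and all $\partial^m\varphi_j$ with $m\ge1$ equal to zero.

\begin{lemma}\label{symbol}
For $a,b\in\cH$ we have $a_{(1)}b\in\hbar\cH$, and
\[
\sigma\left(a_{(-1)}b\right)=\sigma(a)\sigma(b),\qquad\sigma\left(\hbar^{-1}a_{(1)}b\right)=\nabla\sigma(a)\cdot\nabla\sigma(b).
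\]
Moreover $\langle a\rangle\in\cO$, and its value at $\hbar=0$ is $\sigma(a)(-\brho)$.
\end{lemma}

\begin{proof}
In Wick's theorem every contraction carries a factor $\hbar$. This gives $a_{(1)}b\in\hbar\cH$ and the first formula. A single contraction of $\partial^m\varphi_j$ in $a$ with $\partial^n\varphi_l$ in $b$ has a pole of order $m+n+2$. It contributes to $a_{(1)}b$ through the derivative of order $m+n$ of the remaining factors of $a$. So only the contractions with $m=n=0$ survive under $\sigma$, which gives the second formula.

By \eqref{vir}, the $L(m)$ with $m\ge1$ act by derivations on the polynomial ring $\cH/\hbar\cH$. Hence $R$ acts by an automorphism, and $\langle\,\cdot\,\rangle$ induces a ring homomorphism from this ring to $\C$. This homomorphism kills derivatives, and it sends $\varphi_j$ to $\frac12L(1)\varphi_j=-\rho_j$.
\end{proof}

The holonomy equations now appear on the vertex algebra side.

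\begin{proposition}\label{classical}
Let $x_3,\dots,x_r\in\C$ and $P_s:=\sum_j\varphi_j^s\in\C[\mathfrak h]$. Suppose that $w\in\hbar^{-1}\cH$ satisfies
\[
\sigma(\hbar w)=H:=\sum_{s=3}^r\frac{x_sP_s}s .
\]
Then $F_n(w)\in\cO$ for all $n$, and
\[
1+\sum_{n\ge1}F_n(w)\big|_{\hbar=0}\,\ep^n=f_N(\ep\bx).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{symbol} and induction, $\hbar w_n\in\cH$. Put $H_n:=\sigma(\hbar w_n)$. We apply $\sigma$ to \eqref{rec} and average over $j\mapsto n-j$, which gives
\[
H_1=H,\qquad(n-1)H_n=\frac12\sum_{j=1}^{n-1}\nabla H_{n-j}\cdot\nabla H_j .
\]
In other words, $\Phi:=\sum_{n\ge1}\ep^{n-1}H_n$ is the unique formal solution of the Hamilton--Jacobi equation
\[
\Phi'=\tfrac12|\nabla\Phi|^2,\qquad\Phi|_{\ep=0}=H.
\]
We solve it by the method of characteristics. For $\xi\in\mathfrak h$, let $\bu\in\mathfrak h[[\ep]]$ be the solution of
\begin{equation}\label{char}
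\bu-\ep\nabla H(\bu)=\xi .
\end{equation}
The expression $H(\bu)-\frac1{2\ep}|\bu-\xi|^2$ is a power series in $\ep$ with constant term $H(\xi)$, and it is stationary in $\bu$. So its $\ep$-derivative is $|\bu-\xi|^2/(2\ep^2)$ and its $\xi$-gradient is $(\bu-\xi)/\ep$. It therefore equals $\Phi(\xi)$.

The $H_n$ are symmetric polynomials, and $-\brho$ is a permutation of $\brho$. Also $\hbar c$ takes the value $-12|\brho|^2$ at $\hbar=0$. By Lemma \ref{symbol}, $F_n(w)$ thus lies in $\cO$ and takes the value $2H_n(\brho)/|\brho|^2$ at $\hbar=0$. With $\xi=\brho$ in \eqref{char}, we obtain
\[
1+\sum_{n\ge1}F_n(w)\big|_{\hbar=0}\,\ep^n=\frac{24}{N(N^2-1)}\left(\brho\cdot\bu-\frac12|\bu|^2+\ep H(\bu)\right).
\]
The $j$th component of $\nabla H$ is $\sum_sx_s(\varphi_j^{s-1}-\frac1NP_{s-1})$. Hence the components of $\bu$ are the values at $\rho=\rho_j$ of the solution of \eqref{ueq}, taken with $\lambda=N$ and with $\ep\bx$ in place of $\bx$. Comparing with \eqref{fdef} completes the proof.
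\end{proof}

It remains to locate $W$. The algebra $\cW_N(\hbar)$ has no vectors of weight one, and its weight two subspace is $\C\omega$. As $L(1)\partial\omega=4\omega$, its primary vectors of weight three are the multiples of
\[
U:=U_3-\tfrac14\partial L(1)U_3\in\cH .
\]
Note that $\sigma(U)=\frac13P_3$. Whenever $c$ and $U_{(5)}U$ are non-zero, we let $W$ be either of the two multiples of $U$ with $W_{(5)}W=\frac{10c}3\vac$.

\begin{lemma}\label{norm}
Near $\hbar=0$ we can write $W=\gamma(\hbar)\hbar^{-1}U$ with $\gamma\in\cO$. The value $\gamma_N:=\gamma(0)$ satisfies $\gamma_N^2=\frac{20}{4-N^2}$.
\end{lemma}

\begin{proof}
Since $RU=U$, the defining property of $R$ gives
\begin{equation}\label{thirty}
\left\langle U_{(1)}U\right\rangle\vac=\Res_z\frac{z\,e^{3z}}{(e^z-1)^6}\ U_{(5)}U=\frac1{30}\,U_{(5)}U .
\end{equation}
The normalization of $W$ is therefore equivalent to
\[
9\gamma^2\left\langle\hbar^{-1}U_{(1)}U\right\rangle=\hbar c .
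\]
At $\hbar=0$ the right-hand side is $-N(N^2-1)$. By Lemma \ref{symbol}, the bracket on the left takes the value
\[
N\left(\mu_4(N)-\mu_2(N)^2\right)=\frac{N(N^2-1)(N^2-4)}{180}\ne0 .
\]
Both claims follow.
\end{proof}

We apply Proposition \ref{classical} with $r=3$ and $x_3=\gamma_N$. Since $\gamma_N^2$ is the value of $(i\nu)^2$ at $\lambda=N$, Proposition \ref{solve} and \eqref{parity} give the $\mathfrak{sl}_N$ black hole to all orders.

\begin{corollary}\label{slN}
For every $N\ge3$ and $n\ge1$, we have $\lim_{\hbar\to0}F_{2n}(W)=b_n(N)$ in $\cW_N(\hbar)$.
\end{corollary}

\subsection{The 't Hooft limit}
By \cite{ACL}, the algebra $V_{N,k}$ is the simple quotient of $\cW_N(\hbar)$ at $\hbar=(N+k)(N+k+1)$. It is self-dual, $C_2$-cofinite, and rational \cite{A1,A2}. Its irreducible modules are unitary by the coset construction, so those other than $V_{N,k}$ have positive lowest weight. Thus Theorem \ref{cardy} applies.

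These values of $\hbar$ are large, so Corollary \ref{slN} cannot be used directly. The idea that the 't~Hooft limit is nevertheless a continuation from $\lambda=N$ is due to Gaberdiel and Gopakumar \cite{GG2}. We use it in the following form, in which we have rescaled the generator of weight three.

\begin{theorem}[Linshaw {\cite[Sections 5--7]{Li}}]\label{linshaw}
There is a graded vertex algebra $\cW(c,\kappa)$ over the polynomial ring $\C[c,\kappa]$, with weight zero part $\C[c,\kappa]\vac$, which has the following properties. It is generated by a Virasoro vector $\omega$ of central charge $c$ and a primary vector $W$ of weight three with $W_{(5)}W=\frac{10c}3\vac$. It has an automorphism which fixes $\omega$ and sends $W$ to $-W$. For each $N\ge3$ and generic $\hbar$, its specialization at the central charge $c$ of $\cW_N(\hbar)$ and at
\[
\kappa=\kappa_N(c):=\frac{N^2-1}{(N-2)\left(3N^2-N-2+c(N+2)\right)}
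\]
maps onto $\cW_N(\hbar)$, preserving $\omega$ and $W$.
\end{theorem}

Let $w\in\cW(c,\kappa)$. Then $F_n(w)$ is an element of $\C[c^{\pm1},\kappa]$. For generic $\hbar$, its value at $(c,\kappa_N(c))$ is the number $F_n(w)$ computed in $\cW_N(\hbar)$. Both quantities are continuous in $\hbar$ as long as $\hbar$, $c$, $U_{(5)}U$, and the denominator of $\kappa_N(c)$ are non-zero. So the equality holds for all such $\hbar$. This includes all small $\hbar\ne0$ and the values $\hbar=(N+k)(N+k+1)$. For the latter it passes to the quotient $V_{N,k}$.

\begin{lemma}\label{interp}
Let $G\in\C[c^{\pm1},\kappa]$ and $g\in\C(\lambda)$. Suppose that $G(c,\kappa_N(c))\to g(N)\in\C$ as $c\to\infty$, for every $N\ge3$. Then $g$ is a polynomial in $\frac{\lambda^2-1}{\lambda^2-4}$. Moreover, uniformly in $N\ge3$ and $k\ge1$,
\[
G\left(c_{N,k},\kappa_N(c_{N,k})\right)=g\left(\frac N{N+k}\right)+O\left(\frac1N+\frac1k\right).
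\]
\end{lemma}

\begin{proof}
Write $G$ as a finite sum $\sum_{j\in\Z}c^jG_j(c\kappa)$ with polynomials $G_j$, and put $\chi(\lambda):=\frac{\lambda^2-1}{\lambda^2-4}$. For fixed $N$, we have $c\kappa_N(c)\to\chi(N)$ as $c\to\infty$. Suppose that the largest $j$ with $G_j\ne0$ is positive. Dividing by $c^j$, we find that $G_j(\chi(N))=0$ for all $N\ge3$. This is impossible, because the numbers $\chi(N)$ are distinct. Hence only $j\le0$ occur, and $G_0(\chi(N))=g(N)$ for all $N\geq3$. It follows that $g=G_0\circ\chi$.

Now let $c=c_{N,k}$ and $\lambda=\frac N{N+k}$. The number $\eta:=\frac c{N-1}$ lies in $(0,1)$ and equals $1-\lambda^2+O(\frac1N)$. Therefore
\[
c\,\kappa_N(c)=\frac{(N^2-1)\eta}{(N-2)\left(3N+2+(N+2)\eta\right)}=\frac\eta{3+\eta}+O\left(\frac1N\right)=\chi(\lambda)+O\left(\frac1N\right).
\]
In particular, $c\kappa_N(c)$ is bounded. Finally,
\[
c=\frac{(N-1)k(2N+k+1)}{(N+k)(N+k+1)}\ge\frac{(N-1)k}{N+k},
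\]
so that $\frac1c\le\frac32(\frac1N+\frac1k)$. This bounds the terms with $j<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{cardy} to $V=V_{N,k}$ and $w=W$, so that $\alpha=\ep\tau^2$. This gives the first formula, with $a_n(N,k):=F_n(W)$. By the discussion above, $a_n(N,k)$ is a value of the element $F_n(W)\in\C[c^{\pm1},\kappa]$. For odd $n$ this element vanishes, because $F_n(W)=F_n(-W)=(-1)^nF_n(W)$. For even index, Corollary \ref{slN} shows that Lemma \ref{interp} applies with $G=F_{2n}(W)$ and $g=b_n$.
\end{proof}

\begin{remark}
In \cite{KP} the prediction is stated for the full partition function, which for the diagonal model is $\sum_MZ_M\overline{Z_M}$. This form follows as well. Indeed, the main term in \eqref{vacuum} depends on $M$ only through the factor $S_{M,V}$. So the logarithm of the sum is the chiral expression plus its conjugate, up to a constant and exponentially small terms.
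\end{remark}

\begin{remark}
As in \cite{KP,GHJ}, we work coefficientwise in $\alpha$ and take the limit $\tau\to0$ first. We make no claim about large $N$ at fixed $\tau$, where the light states of the minimal models matter (see \cite[Section 4]{GHJ}).
\end{remark}

\section{Higher spin chemical potentials}

Currents of spin greater than three can be modified by composite fields. So we first have to find those which are conjugate to the potentials in \eqref{hol}. In $\cW(c,\kappa)$, let $J^2:=\omega$, $J^3:=W$, and
\begin{equation}\label{Js}
J^{s+1}:=\frac1{s+1}\left(W_{(1)}J^s+40(s-1)\kappa\,\omega_{(-1)}J^{s-1}\right)\qquad(s\ge3).
\end{equation}
Then $J^s$ has weight $s$. With $\kappa=\kappa_N(c)$, the same formula defines vectors in $\cW_N(\hbar)$ and in $V_{N,k}$. For an irreducible $V_{N,k}$-module $M$ and $\boldsymbol\alpha:=(\alpha_3,\dots,\alpha_r)$, we set
\[
Z_M(\tau,\boldsymbol\alpha):=\tr_M\exp\left(2\pi i\sum_{s=3}^r\alpha_s\,o(J^s)\right)q^{L(0)-\frac c{24}} .
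\]
We do not assume that the zero modes $o(J^s)$ commute.

For a multi-index $\bn=(n_3,\dots,n_r)$, put $d(\bn):=\sum_s(s-1)n_s$. By Proposition \ref{solve},
\[
\Coeff_{\boldsymbol\alpha^\bn}\log\ZBH=\frac{\pi ic}{12\tau^{d(\bn)+1}}\,b_\bn(\lambda),
\]
where
\[
b_\bn(\lambda):=(-1)^{d(\bn)}(i\nu)^{\sum_s(s-2)n_s}\Coeff_{\bx^\bn}f_\lambda(\bx).
\]
By \eqref{parity}, only even powers of $\nu$ occur, so $b_\bn\in\Q(\lambda)$.

\begin{theorem}\label{higher}
For every $\bn\ne0$ there is a number $a_\bn(N,k)$, independent of $M$, such that as $\tau=iy\to0$,
\[
\Coeff_{\boldsymbol\alpha^\bn}\log Z_M(\tau,\boldsymbol\alpha)=\frac{\pi ic}{12\tau^{d(\bn)+1}}\,a_\bn(N,k)+O_{\bn,N,k}\left(e^{-\delta/y}\right)
\]
for some $\delta=\delta(N,k)>0$. Uniformly in $N\ge3$ and $k\ge1$, we have
\[
a_\bn(N,k)=b_\bn\left(\frac N{N+k}\right)+O_\bn\left(\frac1N+\frac1k\right).
\]
\end{theorem}

\begin{proof}
Let $n:=\sum_sn_s$. We apply Theorem \ref{cardy} to $w=\sum_{s=3}^rt_sJ^s$ with $t_s\in\C$, so that $\alpha_s=\ep t_s(-\tau)^{s-1}$. The coefficient of $\ep^n$ is a homogeneous polynomial of degree $n$ in $\mathbf t:=(t_3,\dots,t_r)$. Its coefficients are fixed linear combinations of its values at finitely many points. After decreasing $\delta$, we obtain the first formula, where $a_\bn(N,k)$ is the value for $V_{N,k}$ of
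\[
G:=(-1)^{d(\bn)}\Coeff_{\mathbf t^\bn}F_n\left(\sum_{s=3}^rt_sJ^s\right)\in\C\left[c^{\pm1},\kappa\right].
\]

Next fix $N\ge3$. We claim that for all $s\ge2$,
\begin{equation}\label{Jsym}
\hbar J^s\in\cH,\qquad\sigma(\hbar J^s)=\gamma_N^{s-2}\,\frac{P_s}s .
\end{equation}
This is clear for $s=2$, and for $s=3$ it is Lemma \ref{norm}. For the induction step, observe that
\[
\frac{\kappa_N(c)}\hbar=\frac1{(N-2)\left(4\hbar-N(N+2)\right)}
\]
lies in $\cO$ and takes the value $\gamma_N^2/(20N)$ at $\hbar=0$. By \eqref{Js} and Lemma \ref{symbol}, we get $\hbar J^{s+1}\in\cH$ and
\begin{align*}
(s+1)\,\sigma\left(\hbar J^{s+1}\right)&=\gamma_N^{s-1}\left(P_{s+1}-\frac{P_2P_{s-1}}N\right)+\frac{2(s-1)\gamma_N^2}N\cdot\frac{P_2}2\cdot\frac{\gamma_N^{s-3}P_{s-1}}{s-1}\\
&=\gamma_N^{s-1}P_{s+1}.
\end{align*}
This proves \eqref{Jsym}.

Proposition \ref{classical}, with $x_s=\gamma_N^{s-2}t_s$, now shows that $G(c,\kappa_N(c))\to b_\bn(N)$ as $c\to\infty$. Lemma \ref{interp} gives the second formula.
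\end{proof}

\begin{example}($r=4$, $\bn=(0,1)$)
By \eqref{thirty} we have $\langle W_{(1)}W\rangle=\frac c9$. A similar residue gives $\langle\omega_{(-1)}\omega\rangle=\frac{c(5c+22)}{2880}$. Hence
\[
a_{(0,1)}(N,k)=\frac23+\frac{\kappa(5c+22)}6 .
\]
In the 't~Hooft limit this tends to
\[
\frac23+\frac56\,\frac{\lambda^2-1}{\lambda^2-4}=\frac{3\lambda^2-7}{2(\lambda^2-4)}.
\]
On the gravity side, $b_{(0,1)}(\lambda)=6\nu^2\mu_4(\lambda)/(\lambda^2-1)$. Since $\mu_4(\lambda)=\frac1{240}(\lambda^2-1)(3\lambda^2-7)$, the two expressions agree.
\end{example}

\begin{thebibliography}{DKSSW}

\bibitem[AK]{AK} D. Addabbo and C. Keller, \emph{Modularity of vertex operator algebra correlators with zero modes}, arXiv:2411.08008.

\bibitem[A1]{A1} T. Arakawa, \emph{Associated varieties of modules over Kac--Moody algebras and $C_2$-cofiniteness of $W$-algebras}, Int. Math. Res. Not. (2015), 11605--11666.

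\bibitem[A2]{A2} T. Arakawa, \emph{Rationality of $W$-algebras: principal nilpotent cases}, Ann. of Math. \textbf{182} (2015), 565--604.

\bibitem[ACL]{ACL} T. Arakawa, T. Creutzig, and A. Linshaw, \emph{$W$-algebras as coset vertex algebras}, Invent. Math. \textbf{218} (2019), 145--195.

\bibitem[AM]{AM} T. Arakawa and A. Molev, \emph{Explicit generators in rectangular affine $\cW$-algebras of type $A$}, Lett. Math. Phys. \textbf{107} (2017), 47--59.

\bibitem[ASSW]{ASSW} S. Ashok, T. Sengupta, A. Sudhakar, and G. Watts, \emph{Universal modular properties of generalized Gibbs ensembles and chiral deformations}, arXiv:2603.28244.

\bibitem[BBSS]{BBSS} F. Bais, P. Bouwknegt, M. Surridge, and K. Schoutens, \emph{Coset construction for extended Virasoro algebras}, Nuclear Phys. B \textbf{304} (1988), 371--391.

\bibitem[BCT]{BCT} M. Ba\~nados, R. Canto, and S. Theisen, \emph{The action for higher spin black holes in three dimensions}, J. High Energy Phys. \textbf{07} (2012), 147.

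\bibitem[BM]{BM} M. Beccaria and G. Macorini, \emph{On the partition functions of higher spin black holes}, arXiv:1310.4410.

\bibitem[CMZ]{CMZ} D. Chen, M. M\"oller, and D. Zagier, \emph{Quasimodularity and large genus limits of Siegel--Veech constants}, J. Amer. Math. Soc. \textbf{31} (2018), 1059--1163.

\bibitem[dBJ]{dBJ} J. de Boer and J. Jottar, \emph{Thermodynamics of higher spin black holes in $AdS_3$}, arXiv:1302.0816.

\bibitem[D]{D} R. Dijkgraaf, \emph{Chiral deformations of conformal field theories}, Nuclear Phys. B \textbf{493} (1997), 588--612.

\bibitem[DLM]{DLM} C. Dong, H. Li, and G. Mason, \emph{Modular-invariance of trace functions in orbifold theory and generalized moonshine}, Comm. Math. Phys. \textbf{214} (2000), 1--56.

\bibitem[DKSSW]{DKSSW} M. Downing, F. Karimi, T. Sengupta, A. Sudhakar, and G. Watts, \emph{Modular properties of $\cW_3$ generalised Gibbs ensembles}, arXiv:2508.16258.

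\bibitem[FL]{FL} V. Fateev and S. Lukyanov, \emph{The models of two-dimensional conformal quantum field theory with $Z_n$ symmetry}, Internat. J. Modern Phys. A \textbf{3} (1988), 507--520.

\bibitem[GG1]{GG1} M. Gaberdiel and R. Gopakumar, \emph{An $AdS_3$ dual for minimal model CFTs}, Phys. Rev. D \textbf{83} (2011), 066007.

\bibitem[GG2]{GG2} M. Gaberdiel and R. Gopakumar, \emph{Triality in minimal model holography}, J. High Energy Phys. \textbf{07} (2012), 127.

\bibitem[GHJ]{GHJ} M. Gaberdiel, T. Hartman, and K. Jin, \emph{Higher spin black holes from CFT}, J. High Energy Phys. \textbf{04} (2012), 103, arXiv:1203.0015.

\bibitem[GLT]{GLT} Z. Gui, S. Li, and X. Tang, \emph{Contact term algebras and Dijkgraaf's master equation}, arXiv:2506.13194.

\bibitem[GK]{GK} M. Gutperle and P. Kraus, \emph{Higher spin black holes}, J. High Energy Phys. \textbf{05} (2011), 022, arXiv:1103.4304.

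\bibitem[H]{H} Y.-Z. Huang, \emph{Vertex operator algebras and the Verlinde conjecture}, Commun. Contemp. Math. \textbf{10} (2008), 103--154.

\bibitem[KP]{KP} P. Kraus and E. Perlmutter, \emph{Partition functions of higher spin black holes and their CFT duals}, J. High Energy Phys. \textbf{11} (2011), 061, arXiv:1108.2567.

\bibitem[Li]{Li} A. Linshaw, \emph{Universal two-parameter $\cW_\infty$-algebra and vertex algebras of type $\cW(2,3,\dots,N)$}, Compos. Math. \textbf{157} (2021), 12--82, arXiv:1710.02275.

\bibitem[Lo]{Lo} J. Long, \emph{Higher spin entanglement entropy}, arXiv:1408.1298.

\bibitem[Za]{Za} D. Zagier, \emph{Periods of modular forms and Jacobi theta functions}, Invent. Math. \textbf{104} (1991), 449--465.

\bibitem[Zh]{Zh} Y. Zhu, \emph{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. \textbf{9} (1996), 237--302.

\end{thebibliography}

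\end{document}
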